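\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cg}{\operatorname{cap}_\gamma}
\newcommand{\cN}{\operatorname{cap}^N_{\mathrm{Rob}}}
\newcommand{\cD}{\operatorname{cap}^D_{\mathrm{Rob}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Uniform expansion of the voltage potential under small Robin perturbations with arbitrary complex admittance}
\author{Claude}
\date{Autonomous unpublished manuscript}

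\begin{abstract}
We study the conductivity equation when a Neumann or Dirichlet condition is turned into a Robin condition with admittance $k$ on a boundary patch $\omega$ of arbitrary shape. For positive admittances, Bonnetier, Dapogny and Moskalenko obtained a first-order expansion along subsequences, involving a measure that depends on the admittances. We prove a non-asymptotic formula, valid for every complex $k$ for which the problem is well posed. Its dependence on $k$ is explicit, and the geometry enters through Steklov eigenvalues and a nonnegative partition of unity on $\omega$ that is independent of $k$. On the Neumann boundary, the remainder is optimal in two dimensions and optimal up to logarithms in three. We determine all possible first-order terms, and we estimate the Robin--Neumann capacity of an arbitrary patch with the best universal constants. For shrinking patches we obtain explicit expansions, uniform in $k$, and the exact threshold of the Dirichlet regime, which settles a conjecture of the same authors.
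\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent A small electrode or a corroded spot on a conductor is commonly modelled by a Robin condition on a small part of the boundary. To detect such a patch, or to place it optimally, one needs its leading effect on the potential. Its admittance may range over many orders of magnitude, and it is complex for alternating currents. We consider the reference problem
\begin{equation}\label{bg}
-\operatorname{div}(\gamma\nabla u_0)=f\ \text{ in }\Omega,\qquad u_0=0\ \text{ on }\Gamma_D,\qquad \gamma\partial_nu_0=0\ \text{ on }\Gamma_N,
\end{equation}
in a smooth bounded domain $\Omega\subset\R^d$, $d=2$ or $3$, and denote its Green's function by $G$.
\medskip

\noindent\textbf{Volumic perturbations.} Capdeboscq and Vogelius \cite{CV} found the general form of the first-order effect of inclusions of small volume. For inclusions of small diameter, Nguyen and Vogelius \cite{NV} obtained a formula that is uniform in the contrast. In the theory of composites, the Stieltjes representation of Bergman, Milton, and Golden and Papanicolaou separates the contrast from the geometry \cite{GP,Mi}. We seek these three features at once for Robin patches.
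\medskip

\noindent\textbf{Perturbations of boundary conditions.} Building on the study \cite{BDV} of Dirichlet and Neumann patches, Bonnetier, Dapogny and Moskalenko proved the following \cite[Theorem 3.1]{BDM}. Let $\omega_\e$ lie in a fixed compact subset of $\Gamma_N$, let $k_\e>0$, and suppose that the Robin capacity $\cN(\omega_\e,k_\e)$ tends to $0$. Then along a subsequence, for some probability measure $\mu$,
\begin{equation}\label{old}
u_\e(x)=u_0(x)-\cN(\omega_\e,k_\e)\int u_0\,G(x,\cdot)\dd\mu+o\big(\cN(\omega_\e,k_\e)\big).
\end{equation}
Their Theorem 3.4 is the analogue on $\Gamma_D$. Formula \eqref{old} does not say how $\mu$ changes with the admittance. For arcs and disks, they also show that the Robin capacity is comparable to the classical one if $k_\e|\omega_\e|^3\to\infty$. They conjecture that this rate is not optimal, and ask for explicit expansions that are uniform in $k_\e$ \cite[Theorem 3.3 and Remark 3.1]{BDM}.

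Finitely many Robin patches of size $\e$ on a Neumann boundary have been studied by matched asymptotic expansions in the narrow escape literature \cite{GDBV,GW2,GW3,LBGHW}, where up to three terms are computed for fixed $\e k$. The expansion of the capacity in Steklov eigenvalues, \eqref{cap} below, and the bounds \eqref{two} appear for flat patches in \cite{GW3,GM}.
\medskip

\noindent\textbf{Contents of this article.} Let $\lambda_n$ be the Steklov eigenvalues of an arbitrary patch $\omega\Subset\Gamma_N$. Our main result provides functions $\rho_n\ge0$ with $\sum_n\rho_n=1$ on $\omega$, independent of $k$, such that
\[
u^k(x)=u_0(x)-\sum_n\frac{k\lambda_n}{k+\lambda_n}\int_\omega\rho_n\,u_0\,G(x,\cdot)\dd s+O\big(\Theta^2\cN(\omega,|k|)^2\big)
\]
for all $k\in\C\cup\{\infty\}$ other than the resonances $-\lambda_n$, with an extra logarithmic factor if $d=3$. The factor $\Theta$ measures the proximity of a resonance and equals $1$ for $k>0$. A similar formula holds on $\Gamma_D$. These results contain Theorems 3.1 and 3.4 of \cite{BDM}. We also characterize the resulting limits, estimate $\cN(\omega,k)$ sharply for all $\omega$ and $k>0$, and answer the two questions above. The exact replacement for the condition $k_\e|\omega_\e|^3\to\infty$ is that $k_\e\e|\log\e|$ (if $d=2$) or $k_\e\e$ (if $d=3$) stay away from $0$.
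\medskip

\noindent\textbf{Organization of the article.} Section \ref{s2} fixes the setting and Section \ref{s3} states the results. The representation formulas are proved in Section \ref{s4}, and their limits are characterized in Section \ref{s5}. Section \ref{s6} compares capacities, and Section \ref{s7} treats shrinking patches.

\section{Setting and preliminaries}\label{s2}

\noindent We define the two perturbed problems, reduce both to an equation on the patch, and list the outside results that we use.

\subsection{The background and perturbed problems}
The sets $\Gamma_D,\Gamma_N$ are nonempty, disjoint and open in $\partial\Omega=\overline{\Gamma_D}\cup\overline{\Gamma_N}$. The functions $f$ and $\gamma>0$ are smooth on $\overline\Omega$. We fix compact sets $K_N\subset\Gamma_N$, $K_D\subsetneq\Gamma_D$ and $X\subset\Omega$. Unless stated otherwise, constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on these data. We write
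\[
a(u,v)=\int_\Omega\gamma\nabla u\cdot\nabla v\dd x,\quad a(v)=a(v,v),\quad V=\{v\in H^1(\Omega):v=0\text{ on }\Gamma_D\},\quad \ell(t)=1+|\log t|.
\]
A \emph{patch} is any nonempty open subset $\omega$ of $\partial\Omega$ contained in $K$, in one of two cases:
\begin{itemize}
\item[(N)] $K=K_N$, and we set $W=V$;
\item[(D)] $K=K_D$, and we set $W=\{v\in H^1(\Omega):v=0\text{ a.e.\ on }\Gamma_D\setminus\omega\}$.
\end{itemize}
The form $a$ is coercive on $W$, uniformly in $\omega$. The perturbed potential $u^k$ belongs to the complexification of $W$ and solves
\begin{equation}\label{pert}
a(u^k,v)+k\int_\omega u^kv\dd s=\int_\Omega fv\dd x\qquad\text{for all }v\in W.
\end{equation}
Thus $\gamma\partial_nu^k+ku^k=0$ on $\omega$. In case (N), $k=\infty$ stands for the condition $u^\infty=0$ a.e.\ on $\omega$.

\subsection{Capacities and Steklov eigenvalues}
For $k\ge0$, the Robin capacities of \cite{BDM} are, in variational form,
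\[
\cN(\omega,k)=\min_{v\in V}\Big\{a(v)+k\int_\omega(1-v)^2\Big\},\qquad
\cD(\omega,k)=\max_{v\in W}\Big\{2\int_\omega v-a(v)-k\int_\omega v^2\Big\}.
\]
We write $c(\omega,k)$ for the relevant one; it is bounded by $C$. By truncation, the respective optimizers $\chi$ and $\xi$ satisfy $0\le\chi\le1$ and $\xi\ge0$. For measurable $E\subset K_N$, let
\[
\cg(E)=\min\{a(v):v\in V,\ v=1\text{ a.e.\ on }E\}.
\]
For Lipschitz patches this is comparable to the classical capacity \cite{BDV}. By the usual penalization argument, as $k\to+\infty$ in case (N), $u^k\to u^\infty$ in $H^1(\Omega)$ and $\cN(\omega,k)$ increases to $\cN(\omega,\infty):=\cg(\omega)$.

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the problem $U\in W$, $a(U,v)=\lambda\int_\omega Uv$ for all $v\in W$. The traces $\phi_n$ of the eigenfunctions are chosen to form a real orthonormal basis of $L^2(\omega)$. We write $\la g,h\ra=\int_\omega gh\dd s$. Problem \eqref{pert} is well posed exactly when $k$ is none of the $-\lambda_n$, and we then set
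\[
\Theta(\omega,k)=\sup_n\frac{|k|+\lambda_n}{|k+\lambda_n|},\qquad\Theta(\omega,\infty)=1.
\]
If $|\arg k|<\pi$, then $\Theta(\omega,k)\le1/\cos(\frac12\arg k)$ for every $\omega$.

\subsection{Reduction to the patch}
We attach a $\gamma$-harmonic function $U_\sigma\in W$ to each $\sigma$ in a dense subspace $\mathcal D$ of $L^2(\omega)$.
\begin{itemize}
\item[(N)] $\mathcal D=L^2(\omega)$, and $a(U_\sigma,v)=\la\sigma,v\ra$ for all $v\in V$. We set $z=1/k$ and $s_n=1/\lambda_n$.
\item[(D)] $\mathcal D=\{v|_\omega:v\in W\}$, $U_\sigma=\sigma$ on $\omega$, and $a(U_\sigma,v)=0$ for all $v\in V$. We set $z=k$ and $s_n=\lambda_n$.
\end{itemize}
The form $a(U_\sigma,U_{\sigma'})$ defines a self-adjoint operator $A$ on $L^2(\omega)$ with $A\phi_n=s_n\phi_n$. In case (N), $A$ has kernel $G$, and $u^k=u_0-U_\sigma$ with $(z+A)\sigma=u_0$. In case (D), $u^k=u_0-U_\sigma$ with $(z+A)\sigma=\gamma\partial_nu_0$. Green's formula gives
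\begin{equation}\label{exact}
u^k(x)-u_0(x)=\begin{cases}-\la(z+A)^{-1}u_0,G(x,\cdot)\ra&\text{in case (N)},\\
\la(z+A)^{-1}(\gamma\partial_nu_0),\gamma\partial_nG(x,\cdot)\ra&\text{in case (D)}.\end{cases}
\end{equation}

For $0<k<\infty$, put $R=(z+A)^{-1}$ and $t_n=(z+s_n)^{-1}$, and consider the mutually dual norms
\[
\|\sigma\|_k^2=a(U_\sigma)+z\|\sigma\|_{L^2(\omega)}^2,\qquad|g|_k^2=\la Rg,g\ra.
\]
The function $R1$ equals $k(1-\chi)$ or $\xi$, so it is nonnegative, and
\begin{equation}\label{cap}
c(\omega,k)=|1|_k^2=\sum_nt_n\la1,\phi_n\ra^2,\qquad
\frac1{c(\omega,k)}=\min\Big\{\|\sigma\|_k^2:\sigma\in\mathcal D,\ \sigma\ge0,\ \int_\omega\sigma=1\Big\}.
\end{equation}
In case (N) it follows that $1/\cg(\omega)$ is the infimum of $\la A\sigma,\sigma\ra$ over the same $\sigma$. Using the Cauchy--Schwarz inequality on one side and a constant $\sigma$ on the other, we also get
\begin{equation}\label{two}
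\frac1{\cg(\omega)}\le\frac1{\cN(\omega,k)}-\frac1{k|\omega|}\le\frac{\la A1,1\ra}{|\omega|^2}.
\end{equation}

\subsection{Three known results}
The Dirichlet-to-Neumann map $\Lambda$ of $\gamma$ on $\partial\Omega$ is a classical pseudodifferential operator of order $1$, whose principal symbol is $\gamma$ times the length of the covector. On $\Gamma_N\times\Gamma_N$, $G$ is the kernel of a parametrix of $\Lambda$, up to a smooth function. The expansion of such kernels \cite[Chapter 7]{T1} gives, locally uniformly for $y,y'\in\Gamma_N$, with $r=|y-y'|$ and a smooth function $H$,
\begin{equation}\label{green}
G(y,y')=\frac{\log(1/r)}{\pi\gamma(y)}+H(y)+O(r\ell(r))\ \ (d=2),\qquad G(y,y')=\frac1{2\pi\gamma(y)r}+O(\ell(r))\ \ (d=3).
\end{equation}

The commutator theorem of Calder\'on and Coifman--Meyer \cite{CM}, \cite[\S3.6]{T2} states that, for Lipschitz $g$,
\begin{equation}\label{cald}
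\|[\Lambda,g]\|_{L^2(\partial\Omega)\to L^2(\partial\Omega)}\le C\Lip(g).
\end{equation}

Finally, let $\|\cdot\|_{S_p}$ be the Schatten norm. If $D,D'$ are real diagonal matrices, $M$ is a square matrix of the same size, $\psi:\R\to\R$ is $1$-Lipschitz and $2\le p<\infty$, then, with an absolute constant,
\begin{equation}\label{ps}
\|\psi(D)M-M\psi(D')\|_{S_p}\le Cp\,\|DM-MD'\|_{S_p}.
\end{equation}
For $D=D'$ this is the theorem of Potapov and Sukochev \cite{PS}, with the constant of \cite{CMPS}. The general case follows by applying it to $\operatorname{diag}(D,D')$, with $M$ as an off-diagonal block.

\section{Statement of the main results}\label{s3}

\noindent We treat the Neumann region first and the Dirichlet region second. All expansions are uniform in $x\in X$. A \emph{spectral partition} of a patch $\omega$ is a sequence of measurable functions $\rho_n$ on $\omega$ such that
\begin{equation}\label{part}
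\rho_n\ge0,\qquad\sum_n\rho_n=1\ \text{ a.e.},\qquad\int_\omega\rho_n\dd s=\la1,\phi_n\ra^2.
\end{equation}

\subsection{Robin perturbation of the Neumann condition on $\Gamma_N$}

\begin{theorem}\label{main}
Every patch $\omega\subset K_N$ has a spectral partition, independent of $k$, $f$ and $x$, with the following property. For every $k\in\C\cup\{\infty\}$ different from the $-\lambda_n$,
\begin{equation}\label{repN}
u^k(x)=u_0(x)-\sum_n\frac{k\lambda_n}{k+\lambda_n}\int_\omega\rho_n\,u_0\,G(x,\cdot)\dd s+\mathcal R(x),
\end{equation}
where, with $c=\cN(\omega,|k|)$ and $\Theta=\Theta(\omega,k)$,
\[
|\mathcal R(x)|\le C\,\Theta^2c^2\quad\text{if }d=2,\qquad|\mathcal R(x)|\le C\,\Theta^2c^2\ell(c)^3\quad\text{if }d=3.
\]
The constant $C$ depends neither on $\omega$ nor on $k$.
\end{theorem}

By \eqref{cap} and \eqref{part}, the series converges absolutely and is $O(\Theta c)$. Since $c\le\cg(\omega)$, the remainder is $o(c)$ as $\cg(\omega)\to0$, uniformly in any sector $|\arg k|\le\pi-\delta$. The bound $\Theta^2c^2$ cannot be improved:

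\begin{proposition}\label{opt}
For $d=2,3$ and suitable data, there are a constant $C$ and patches $\omega_\e$ with $c_\e:=\cg(\omega_\e)\to0$ such that the following holds. For each $M\in[C,(Cc_\e)^{-1}]$ there is $k<0$ with $\Theta(\omega_\e,k)\asymp M$ and $\cN(\omega_\e,|k|)\asymp c_\e$, for which $\max_X|\mathcal R|\ge C^{-1}M^2c_\e^2$ whichever spectral partition is used in \eqref{repN}.
\end{proposition}

The next theorem describes all possible first-order terms. For $\tau=1$, part (i) is \eqref{old}.

\begin{theorem}\label{limit}\mbox{}
\begin{enumerate}[(i)]
\item Let $\omega_\e\subset K_N$ and $0<k_\e<\infty$ satisfy $c_\e:=\cN(\omega_\e,k_\e)\to0$. There are a subsequence and a probability measure $\mm$ on $K_N\times[0,1]$ such that, for every $f$ and locally uniformly in $\tau\in\C\setminus(-\infty,0]$,
\begin{equation}\label{limN}
u^{\tau k_\e}(x)=u_0(x)-c_\e\int\frac{\tau}{1-\theta+\theta\tau}\,u_0(y)G(x,y)\dd\mm(y,\theta)+o(c_\e).
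\end{equation}
\item Conversely, if $K_N$ is the closure of its interior, every probability measure $\mm$ on $K_N\times[0,1]$ arises in this way from some Lipschitz patches $\omega_\e$ and some $k_\e$.
\end{enumerate}
\end{theorem}

The size of the first-order term is determined by the classical notions of capacity and area.

\begin{theorem}\label{gold}
For a patch $\omega\subset K_N$ and $0<k<\infty$, let $\mathcal L(\omega,k)=\inf_E\{\cg(E)+k|\omega\setminus E|\}$, where $E$ ranges over the measurable subsets of $\omega$. Then
\[
\frac{3-\sqrt5}2\,\mathcal L(\omega,k)\le\cN(\omega,k)\le\mathcal L(\omega,k).
\]
Neither constant can be improved, already for $d=2$.
\end{theorem}

We turn to shrinking patches. Let $x_0\in K$, and let $\omega_*$ be any nonempty open subset of the unit ball of the tangent space $T_{x_0}\partial\Omega\simeq\R^{d-1}$. Let $\omega_\e\subset K$ be the piece of $\partial\Omega$ near $x_0$ that projects orthogonally onto $\e\omega_*$. Put $\gamma_0=\gamma(x_0)$, $\kappa=\e k/\gamma_0$ and
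\[
I(\kappa)=\inf\Big\{\iint\Phi(y-y')\sigma(y)\sigma(y')\dd y\dd y'+\frac1\kappa\int\sigma^2:\ \sigma\in L^2(\omega_*),\ \sigma\ge0,\ \int\sigma=1\Big\},
\]
where $\Phi(y)=\frac1\pi\log\frac1{|y|}$ if $d=2$ and $\Phi(y)=\frac1{2\pi|y|}$ if $d=3$.

\begin{theorem}\label{expl}
As $\e\to0$, uniformly in $k\in(0,\infty]$, $x_0$ and $\omega_*$,
\begin{align*}
u^k(x)&=u_0(x)-\frac{\gamma_0}{\frac1\pi|\log\e|+\gamma_0H(x_0)+I(\kappa)}\big(u_0(x_0)G(x,x_0)+O(\e)\big)&&(d=2),\\
u^k(x)&=u_0(x)-\frac{\gamma_0\,\e}{I(\kappa)}\big(u_0(x_0)G(x,x_0)+O(\e|\log\e|)\big)&&(d=3).
\end{align*}
The two prefactors equal $\cN(\omega_\e,k)$ up to relative errors $O(\e)$ and $O(\e|\log\e|)$, respectively.
\end{theorem}

\begin{corollary}\label{thr}
Let $q=k\e|\log\e|$ if $d=2$ and $q=k\e$ if $d=3$. For small $\e$ and all $k>0$,
\[
\cN(\omega_\e,k)/\cg(\omega_\e)\asymp\min(1,q),
\]
with constants that depend on $\omega_*$ only through a lower bound for $|\omega_*|$. For fixed $\omega_*$, this ratio tends to $1$ as $\e\to0$ if and only if $q\to\infty$.
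\end{corollary}

The first assertion covers the arcs and disks of \cite[Theorem 3.3]{BDM}. For these sets, the condition assumed there reads $k\e^3\to\infty$ if $d=2$ and $k\e^6\to\infty$ if $d=3$.

\subsection{Robin perturbation of the Dirichlet condition on $\Gamma_D$}
Set $F_x=\gamma^2\,\partial_nu_0\,\partial_nG(x,\cdot)$ and
\[
P(\kappa)=\max\Big\{2\int v-\kappa\int v^2-\|(-\Delta)^{1/4}v\|_{L^2}^2:\ v\in H^{1/2}(\R^{d-1}),\ v=0\text{ a.e.\ outside }\omega_*\Big\}.
\]

\begin{theorem}\label{dir}\mbox{}
\begin{enumerate}[(i)]
\item Every patch $\omega\subset K_D$ has a spectral partition, independent of $k$, $f$ and $x$, such that for every $k\in\C$ different from the $-\lambda_n$, with $c=\cD(\omega,|k|)$ and $\Theta=\Theta(\omega,k)$,
\[
u^k(x)=u_0(x)+\sum_n\frac1{k+\lambda_n}\int_\omega\rho_nF_x\dd s+O\big(\Theta^2c^{1+1/d}\ell(c)^2\big).
\]
\item Both parts of Theorem \ref{limit} hold with $K_D$ and $\cD$, and with \eqref{limN} replaced by
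\[
u^{\tau k_\e}(x)=u_0(x)+c_\e\int\frac{F_x(y)}{1-\theta+\theta\tau}\dd\mm(y,\theta)+o(c_\e).
\]
\item For the shrinking patches $\omega_\e$, uniformly in $k\in[0,\infty)$, $x_0$ and $\omega_*$,
\[
u^k(x)=u_0(x)+\gamma_0^{-1}\e^dP(\kappa)\big(F_x(x_0)+O(\e)\big).
\]
\end{enumerate}
\end{theorem}

For $\tau=1$, part (ii) gives \cite[Theorem 3.4]{BDM}, with the factor $\gamma^2$ that appears at the end of its proof.

\section{Proofs of the representation formulas}\label{s4}

\noindent We treat (N) and (D) together. When the capacity is small, $R$ almost commutes with multiplication by Lipschitz functions. We use this to build a joint distribution for the position $y$ and the spectral index $n$. Until the end of the proof of Proposition \ref{key}, $k\in(0,\infty)$ and $c=c(\omega,k)$.

\subsection{Preliminary estimates}

\begin{lemma}\label{trace}
Let $\sigma\in\mathcal D$ with $\|\sigma\|_k\le1$. In case (N),
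\[
\|U_\sigma\|^2_{H^{3/8}(\partial\Omega)}\le Cc\quad(d=2),\qquad\|U_\sigma\|^2_{L^2(\partial\Omega)}\le Cc\,\ell(c)\quad(d=3).
\]
In case (D), $\|U_\sigma\|^2_{L^2(\partial\Omega)}\le Cc^{1/d}$.
\end{lemma}

\begin{proof}
\emph{Case (N).} We have $|p|_k^2=\min_{v\in V}\{a(v)+k\int_\omega(p-v)^2\}$, the minimizer being $U_{Rp}$. Let $\vartheta$ be a smooth cut-off function, equal to $1$ near $K_N$, whose support meets $\partial\Omega$ only in $\Gamma_N$. The choices $v=p\chi$ and $v=\vartheta p$ give
\begin{equation}\label{test}
|p|_k^2\le C\big(c\|p\|_{L^\infty}^2+\|\chi\nabla p\|_{L^2(\Omega)}^2\big),\qquad|p|_k^2\le C\|p\|_{H^1(\Omega)}^2.
\end{equation}
Note also that $\|\chi\|_{H^1}^2\le Cc$.

Let $r=3/8$ if $d=2$ and $r=0$ if $d=3$. Given $F$ in the unit ball of $H^{-r}(\partial\Omega)$, let $p\in V$ solve $a(p,v)=F(v)$ for all $v\in V$. Then $|F(U_\sigma)|=|\la\sigma,p\ra|\le|\vartheta p|_k$. By elliptic regularity, $\vartheta p$ has an extension $\tilde p$ with $\|\tilde p\|_{H^{3/2-r}(\R^d)}\le C$.

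If $d=2$, then $\tilde p$ is bounded in $W^{1,16/7}\subset L^\infty$ and $\|\chi\|_{L^{16}}^2\le Cc$. So \eqref{test} gives $|\tilde p|_k^2\le Cc$.

If $d=3$, write $\tilde p=p_1+p_2$, where $p_1$ contains the frequencies of modulus at most $1/c$, as in the Brezis--Gallou\"et inequality. The Cauchy--Schwarz inequality in Fourier space gives $\|p_1\|_{L^\infty}^2\le C\ell(c)$. Moreover, $\|\nabla p_1\|_{L^3}\le C$, $\|\chi\|_{L^6}^2\le Cc$ and $\|p_2\|_{H^1}^2\le Cc$. Apply the first bound of \eqref{test} to $p_1$ and the second to $p_2$.

\emph{Case (D).} Since $a(U_{|\sigma|})\le a(|U_\sigma|)=a(U_\sigma)$, we have
\begin{equation}\label{L1}
\|\sigma\|_{L^1(\omega)}=\la1,|\sigma|\ra\le c^{1/2}\|\sigma\|_k.
\end{equation}
For $F$ in the unit ball of $L^2(\partial\Omega\setminus\Gamma_D)$, define $p\in V$ as above. It is $\gamma$-harmonic and vanishes on $\Gamma_D$, so $|\partial_np|\le C$ on $K_D$. Green's formula gives $0=a(p,U_\sigma)=F(U_\sigma)+\la\gamma\partial_np,\sigma\ra$. Hence
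\begin{equation}\label{far}
\|U_\sigma\|_{L^2(\partial\Omega\setminus\Gamma_D)}\le C\|\sigma\|_{L^1(\omega)}.
\end{equation}
Thus $\|U_\sigma\|_{L^1(\partial\Omega)}\le Cc^{1/2}$, while $\|U_\sigma\|_{H^{1/2}(\partial\Omega)}\le C$. We conclude by Nash's inequality $\|U\|_{L^2}^2\le C\|U\|_{L^1}^{2/d}\|U\|_{H^{1/2}}^{2-2/d}$ on $\partial\Omega$.
\end{proof}

Define
\[
(\beta,\eta)=\begin{cases}(3/4,\ c)&\text{in case (N), }d=2,\\(1,\ c\,\ell(c)^2)&\text{in case (N), }d=3,\\(1,\ c^{1/d}\ell(c))&\text{in case (D)},\end{cases}
\qquad\quad[g]=\|g\|_{L^\infty}^{1-\beta}\Lip(g)^\beta.
\]

\begin{lemma}\label{comm}
Let $g:\partial\Omega\to\R$ be Lipschitz, let $\psi:\R\to\R$ be $1$-Lipschitz, and let $v,w\in L^2(\omega)$. Then
\begin{gather}
|\la[\psi(R),g]v,w\ra|\le C\eta[g]\,|v|_k|w|_k,\label{ca}\\
|gv|_k\le\big(\|g\|_{L^\infty}+C\eta[g]\big)|v|_k.\label{cb}
\end{gather}
\end{lemma}

\begin{proof}
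Extend $g$ to a Lipschitz function on $\overline\Omega$. By definition, $a(U_{g\sigma},U_{\sigma'})$ equals $a(U_\sigma,gU_{\sigma'})$ in case (N) and $a(gU_\sigma,U_{\sigma'})$ in case (D). Therefore
\begin{equation}\label{id}
a(U_{g\sigma},U_{\sigma'})-a(U_\sigma,U_{g\sigma'})=\pm\int_{\partial\Omega}([\Lambda,g]U_\sigma)\,U_{\sigma'}\dd s.
\end{equation}
Let $Tv$ be the trace of $U_{R^{1/2}v}$ on $\partial\Omega$, and note that $\|R^{1/2}v\|_k=\|v\|_{L^2(\omega)}$. Put $g_{mn}=\la g\phi_n,\phi_m\ra$. By \eqref{id}, the matrix of $Z=T^*[\Lambda,g]T$ is, up to a global sign,
\[
Z_{mn}=\frac{t_m-t_n}{\sqrt{t_mt_n}}\,g_{mn}.
\]
We claim that
\begin{equation}\label{sch}
p\,\|Z\|_{S_p}\le C\eta[g]\qquad\text{for some }p\in[2,\infty).
\end{equation}

Suppose $\beta=3/4$. The operator $[\Lambda,g]:H^1\to H^{-1}$ has norm at most $C\|g\|_{L^\infty}$. Interpolating with \eqref{cald}, it maps $H^{1/4}$ to $H^{-1/4}$ with norm at most $C[g]$. On a curve, the embedding $H^{3/8}\subset H^{1/4}$ has singular values $O(n^{-1/8})$. By Lemma \ref{trace}, $T:L^2(\omega)\to H^{1/4}(\partial\Omega)$ thus satisfies $\|T\|_{S_{10}}^2\le Cc$. This gives \eqref{sch} with $p=5$.

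Suppose $\beta=1$, and regard $T$ as a map into $L^2(\partial\Omega)$. Lemma \ref{trace} gives $\|T\|^2\le C\delta$, where $\delta=\eta/\ell(c)$. Also $\|T\|_{S_6}\le C$, because $T$ is uniformly bounded into $H^{1/2}(\partial\Omega)$, whose embedding into $L^2$ has singular values $O(n^{-1/4})$. With $p=3+|\log\delta|\le C\ell(c)$ we get
\[
\|T\|_{S_{2p}}^2\le\|T\|^{2-6/p}\|T\|_{S_6}^{6/p}\le C\delta,
\]
and \eqref{sch} follows from \eqref{cald}.

We now apply \eqref{ps} to finite sections of the matrices below, and bound operator norms by $S_p$ norms. In both applications, $DM-MD'=(Z_{mn})$. The choice $D=D'=\operatorname{diag}(t_n)$, $M_{mn}=g_{mn}/\sqrt{t_mt_n}$ gives \eqref{ca}. Next take $D=-D'=\operatorname{diag}(\sqrt{t_n})$, $M_{mn}=(\sqrt{t_m}-\sqrt{t_n})g_{mn}/\sqrt{t_mt_n}$ and the function $t\mapsto\max(t,0)$. We find that the matrix with entries $(\sqrt{t_m/t_n}-1)g_{mn}$ has norm at most $C\eta[g]$. It is the matrix of $R^{1/2}gR^{-1/2}-g$, whence \eqref{cb}.
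\end{proof}

\subsection{Construction of the spectral partition}
We localize repeatedly with quadratic partitions of unity, as in the IMS formula, and link the successive spectral measures by monotone couplings. Gluing distributions of noncommuting observables along a chain is an idea familiar in quantum mechanics \cite{RS}. The admittance plays no role in this subsection.

Let $\zeta(y)=\prod_{l=1}^d\cos(\pi y_l/2)$ on $[-1,1]^d$ and $\zeta=0$ elsewhere. For $j\ge1$ and $i\in\mathbb Z^d$, set $\zeta_{j,i}(y)=\zeta(2^jy-i)$, so that $\sum_i\zeta_{j,i}^2=1$. To a word $\alpha=(i_1,\dots,i_j)$ of length $|\alpha|=j$ we attach
\[
v_\alpha=(\zeta_{1,i_1}\cdots\zeta_{j,i_j})|_\omega,\qquad v_\emptyset=1,
\]
and we keep only the words with $v_\alpha\ne0$. The closed support of $v_\alpha$ has diameter at most $C2^{-j}$, and $\alpha$ has at most $C$ children $\alpha i$. Define measures on $\mathbb N$ by
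\[
m_\alpha(n)=\la v_\alpha,\phi_n\ra^2,\qquad m'_\alpha=\sum_im_{\alpha i}.
\]
Both have mass $\|v_\alpha\|_{L^2}^2$. Let $\pi_\alpha$ be their monotone coupling, which matches equal quantiles.

Consider the following Markov chain $(\alpha_j,n_j)_{j\ge0}$, whose law $\mathbb P$ is normalized to have total mass $|\omega|$. We start with $\alpha_0=\emptyset$ and $n_0$ distributed according to $m_\emptyset$. From $(\alpha,n)$, the chain moves to $(\alpha i,n')$ with probability
\[
\frac{\pi_\alpha(n,n')}{m_\alpha(n)}\cdot\frac{m_{\alpha i}(n')}{m'_\alpha(n')}.
\]
By induction, $\mathbb P(\alpha_j=\alpha,\,n_j=n)=m_\alpha(n)$, and on the event $\{\alpha_j=\alpha\}$ the pair $(n_j,n_{j+1})$ has law $\pi_\alpha$. We write $\mathbb E$ for the integral against $\mathbb P$.

The supports of the $v_{\alpha_j}$ decrease to a point $Y$. Choose $y_\alpha$ in the support of $v_\alpha$. For continuous $h$,
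\[
\mathbb E\,h(Y)=\lim_{j\to\infty}\sum_{|\alpha|=j}h(y_\alpha)\int_\omega v_\alpha^2\dd s=\int_\omega h\dd s.
\]
So $Y$ has law $\one_\omega\dd s$. We define $\rho_n$ as the density of $\mathbb P(Y\in\cdot\,,\ n_0=n)$. Then \eqref{part} holds.

\subsection{The representation formula}

\begin{proposition}\label{key}
Let $\psi$ be $1$-Lipschitz with $\psi(0)=0$, and let $g,h:\partial\Omega\to[-1,1]$ be $1$-Lipschitz. Then
\[
\Big|\la\psi(R)g,h\ra-\sum_n\psi(t_n)\int_\omega\rho_n\,gh\dd s\Big|\le\begin{cases}Cc\,\eta&\text{if }\beta<1,\\Cc\,\eta\,\ell(c)&\text{if }\beta=1.\end{cases}
\]
\end{proposition}

\begin{proof}
By Lemma \ref{comm}, $\la\psi(R)g,h\ra-\la\psi(R)1,gh\ra=\la[\psi(R),g]1,h\ra=O(\eta c)$. We may therefore assume $g=1$.

Put $\eta_j=2^{\beta j}\eta$, and let $J\ge0$ be the first index with $\eta_J\ge1$. Since $\eta\le C$, we have $\sum_{j\le J}\eta_j\le C$, and $J\le C\ell(c)$. For $|\alpha|=j$, write $\one_\alpha$ for the indicator of $\{\alpha_j=\alpha\}$ and $\zeta_i=\zeta_{j+1,i}$. Then $\eta[\zeta_i]\le C\eta_j$. By \eqref{cb}, multiplication by $\zeta_i$ is uniformly bounded for $|\cdot|_k$ when $j\le J$.
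\smallskip

\noindent\textit{Step 1: We estimate the cost of one coupling.} Let $|\alpha|=j<J$. For every $1$-Lipschitz $\varphi$, \eqref{ca} gives
\[
\sum_n\varphi(t_n)\big(m'_\alpha(n)-m_\alpha(n)\big)=\sum_i\la[\varphi(R),\zeta_i]v_\alpha,\zeta_iv_\alpha\ra\le C\eta_j|v_\alpha|_k^2.
\]
The map $n\mapsto t_n$ is monotone, whatever the value of $k$. Hence it sends $\pi_\alpha$ to a monotone coupling on the line, which is optimal for the cost $|t-t'|$. By Kantorovich--Rubinstein duality (see \cite[Chapters 1 and 2]{Vi} for both facts),
\begin{equation}\label{cost}
\mathbb E\big[\one_\alpha|t_{n_{j+1}}-t_{n_j}|\big]\le C\eta_j|v_\alpha|_k^2.
\end{equation}
Let $b_j=\sum_{|\alpha|=j}|v_\alpha|_k^2=\mathbb E\,t_{n_j}$. Then $b_0=c$, and summing \eqref{cost} gives $b_{j+1}\le(1+C\eta_j)b_j$. So $b_j\le Cc$ for $j\le J$.
\smallskip

\noindent\textit{Step 2: We compare the errors at consecutive scales.} For $|\alpha|=j\le J$, let
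\[
e_\alpha=\la\psi(R)v_\alpha,hv_\alpha\ra-\mathbb E\big[\one_\alpha\,h(Y)\,\psi(t_{n_j})\big].
\]
The quantity to be bounded is $e_\emptyset$. Since $\la\psi(R)v_\alpha,v_\alpha\ra=\mathbb E[\one_\alpha\psi(t_{n_j})]$, adding a constant to $h$ does not change $e_\alpha$. Moreover, $e_\alpha$ only involves $h$ on the support of $v_\alpha$. In $e_\alpha$ and in all the $e_{\alpha i}$, we may thus replace $h$ by a truncation $\tilde h$ of $h-h(y_\alpha)$ with $|\tilde h|\le C2^{-j}$ and $\Lip(\tilde h)\le1$. As $\eta[\tilde h]\le C2^{-j}\eta_j$, \eqref{cb} gives $|\tilde hv_\alpha|_k\le C2^{-j}|v_\alpha|_k$. For $j<J$ we have
\[
e_\alpha-\sum_ie_{\alpha i}=\sum_i\la[\zeta_i,\psi(R)]v_\alpha,\zeta_i\tilde hv_\alpha\ra+\mathbb E\big[\one_\alpha\,\tilde h(Y)\big(\psi(t_{n_{j+1}})-\psi(t_{n_j})\big)\big].
\]
By \eqref{ca} and \eqref{cost}, both terms are $O(2^{-j}\eta_j|v_\alpha|_k^2)$. For $j=J$, the bound $|\psi(t)|\le t$ gives directly
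\[
|e_\alpha|\le C2^{-J}|v_\alpha|_k^2\le C2^{-J}\eta_J|v_\alpha|_k^2.
\]

\noindent\textit{Step 3: Conclusion.} Summing over all words of length at most $J$, we obtain
\[
|e_\emptyset|\le C\sum_{j\le J}2^{-j}\eta_jb_j\le Cc\,\eta\sum_{j\le J}2^{-(1-\beta)j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dir}(i)]
Let $k\in\C\setminus\{0\}$ be different from the $-\lambda_n$. Let $z$ be associated with $k$, and let $R$ and $t_n=(|z|+s_n)^{-1}$ be associated with $|k|$. Set $\psi(0)=0$ and $\psi(t_n)=(z+s_n)^{-1}$, so that $\psi(R)=(z+A)^{-1}$. In both cases $\Theta=\sup_n(|z|+s_n)/|z+s_n|$, hence
\[
|\psi(t_n)|\le\Theta t_n,\qquad|\psi(t_m)-\psi(t_n)|=\frac{|s_m-s_n|}{|z+s_m|\,|z+s_n|}\le\Theta^2|t_m-t_n|.
\]
The real and imaginary parts of $\psi/\Theta^2$ therefore extend to $1$-Lipschitz functions on $\R$. The functions paired in \eqref{exact} are smooth near $K$, uniformly in $x\in X$. After a cut-off, they are uniformly bounded and Lipschitz on $\partial\Omega$. Proposition \ref{key} now gives the stated bounds. The values $k=0$ and, in case (N), $k=\infty$ follow by passing to the limit along the positive axis.
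\end{proof}

\subsection{Optimality of the remainder: proof of Proposition \ref{opt}}
Let $\Omega$ be a ball, $\Gamma_D$ a hemisphere and $\gamma=1$. Take two points $y_1\ne y_2$ interior to $K_N$, exchanged by a reflection that preserves the configuration, and so close that $G(y_1,y_2)>0$. Let $\omega^i=\partial\Omega\cap B(y_i,\e)$ and $\omega=\omega_\e=\omega^1\cup\omega^2$. Put $L=|\log\e|$ if $d=2$ and $L=1/\e$ if $d=3$. By \eqref{green}, $c_\e\asymp1/L$, the two diagonal blocks $A_1,A_2$ of $A$ have a common norm $s_*\asymp|\omega|L$, and the off-diagonal part has norm $O(|\omega|)$.

Let $\phi\ge0$ be a normalized top eigenfunction of $A_1$. For a small fixed $b$, Schur's test shows that the part $|y-y'|<b\e$ of the kernel has norm at most $s_*/2$. The rest of the kernel is at most $CL$. Thus $s_*/2\le CL\la1,\phi\ra^2$, that is, $\la1,\phi\ra^2\ge|\omega|/C$.

Take $k<0$ with $|z|=(1+1/M)s_*$, where $1\le M\le L/C$. Then $s_*\le\|A\|\le(1+1/(2M))s_*$, so $\Theta\asymp M$ and $\cN(\omega,|k|)\asymp|\omega|/s_*\asymp c_\e$. The operator $Q=(|z|-A)^{-1}$ is the sum of a Neumann series of positivity preserving terms. Keeping the terms with exactly one off-diagonal factor, we get
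\[
\la Q\one_{\omega^1},\one_{\omega^2}\ra\ge C^{-1}\la(|z|-A_1)^{-1}1,1\ra^2\ge C^{-1}M^2c_\e^2.
\]
We also have $\la Q1,1\ra\le CMc_\e$.

Choose $f$ so that $u_0=1$ near $y_1$ and $u_0=0$ near $y_2$. Let $X=\{x_1,x_2\}$, with $x_i$ so close to $y_i$ that the matrix $(G(x_i,y_j))$ is invertible. Some linear combination of the $G(x_i,\cdot)$ is then $O(\e)$ on $\omega^1$ and $1+O(\e)$ on $\omega^2$. By \eqref{exact} and \eqref{part}, the same combination of the $\mathcal R(x_i)$ equals $\la Q\one_{\omega^1},\one_{\omega^2}\ra+O(\e Mc_\e)$. Since $\e\le Cc_\e$, the first term dominates once $M$ exceeds a constant.\qed

\section{The limit measures: proofs of Theorems \ref{limit} and \ref{dir}(ii)}\label{s5}

\noindent The direct statement follows from the representation formulas. For the converse, we build patches whose response has essentially one pole, and we superpose them.

\subsection{Passage to the limit}
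For $0<k<\infty$, let
\[
\mm_{\omega,k}=\frac1{c(\omega,k)}\sum_nt_n\,\rho_n\dd s\otimes\delta_{\theta_n},\qquad\theta_n=\frac k{k+\lambda_n}.
\]
By \eqref{cap} and \eqref{part}, this is a probability measure on $K\times[0,1]$. Set $S_\tau(\theta)=\tau/(1-\theta+\theta\tau)$ in case (N) and $S_\tau(\theta)=1/(1-\theta+\theta\tau)$ in case (D). Replacing $k$ by $\tau k$ multiplies $(z+s_n)^{-1}$ by $S_\tau(\theta_n)$. For $\tau$ in a compact subset of $\C\setminus(-\infty,0]$, the functions $S_\tau$ are bounded and equicontinuous, $\Theta(\omega,\tau k)$ is bounded, and $c(\omega,|\tau|k)$ is comparable to $c(\omega,k)$. By Theorems \ref{main} and \ref{dir}(i), the expansions therefore hold along any subsequence for which $\mm_{\omega_\e,k_\e}$ converges weakly to some $\mm$.

\subsection{Patches with a single pole}

\begin{lemma}\label{pole}
Let $y$ be interior to $K$ and let $\delta>0$ be small. For every sufficiently small $b>0$, and then every sufficiently large $\lambda$, there is a Lipschitz patch $\omega\subset B(y,\delta)$ such that, for all $k>0$,
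\[
c(\omega,k)=(1+O(\delta))\frac{bk}{k+\lambda}\ \text{ in case (N)},\qquad c(\omega,k)=(1+O(\delta))\frac b{k+\lambda}\ \text{ in case (D)}.
\]
\end{lemma}

\begin{proof}
Cubes are taken in a chart that flattens $\partial\Omega$ near $y$.

\emph{Case (N).} Fix a boundary cube in $K\cap B(y,\delta)$ and let $b$ be smaller than its capacity. Cut it into cubes of capacity less than $\delta b$ and add these one at a time. By subadditivity, we reach a union $E$ with $b\le\cg(E)\le(1+\delta)b$. There is a bounded probability density $\sigma$ on $E$ with $\iint G\sigma\sigma\le(1+\delta)/b$. Let $\lambda>b\sup\sigma$. Cut $E$ into small cubes $Q$, keep in each a concentric cube of measure $(b/\lambda)\int_Q\sigma$, and let $\omega$ be the union of the kept cubes. Then $|\omega|=b/\lambda$, and $\one_\omega/|\omega|\rightharpoonup\sigma$ in $L^2(E)$ as the mesh tends to $0$. The kernel $G$ defines a compact operator, so $\la A1,1\ra/|\omega|^2\le(1+2\delta)/b$ for a fine mesh. Since $\cg(\omega)\le(1+\delta)b$, the claim follows from \eqref{two}.

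\emph{Case (D).} We perforate a cube so as to produce a ``strange term'' in the sense of Cioranescu and Murat \cite{CiM}. Let $E$ be a boundary cube centered at $y$ with $|E|=b$. Fix a smooth function $0\le\vartheta\le1$ whose trace is supported in $E$ and satisfies $\int_E\vartheta\ge(1-\delta)b$. Let $\lambda\ge a(\vartheta)/(\delta^2b)$.

Cut $E$ into cubes $Q$ of side $h$, and let $\hat Q\subset\Omega$ be the $d$-dimensional cube with face $Q$. For the closed concentric cube $F_Q\subset Q$ of side $r\le h/2$, consider
\[
\min\Big\{\frac1{|Q|}\int_{\hat Q}\gamma|\nabla v|^2:\ v\in H^1(\hat Q),\ v=0\text{ on }F_Q,\ \int_Qv^2=|Q|\Big\}.
\]
This number is continuous in $r$, by a change of variables close to the identity. It tends to $0$ with $r$, because points have zero capacity, and it is at least $1/(Ch)$ for $r=h/2$. For small $h$, we can thus choose $r$ so that it equals $\lambda$. Let $\omega=E\setminus\bigcup_QF_Q$. Summing over $Q$ shows that $\lambda_1\ge\lambda$, so $c(\omega,k)\le b/(k+\lambda)$.

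For the lower bound, let $v_Q\ge0$ be the minimizer. The scaled Poincar\'e, trace and Sobolev inequalities give
\[
\int_Q|v_Q-1|^2\le C\lambda h|Q|,\qquad\int_{\hat Q}|v_Q-1|^4\le C\lambda^2h^{d+2}.
\]
The function $w_Q=(1-v_Q/(1-\delta))_+$ equals $1$ on $F_Q$, and it is bounded both by $|1-v_Q|$ and by $|1-v_Q|^2/\delta$. Multiply it by a cut-off function with values in $[0,1]$ and gradient $O(1/h)$, equal to $1$ on $F_Q$ and to $0$ on the faces of $\hat Q$ other than $Q$. Sum over $Q$ to obtain $w\in H^1(\Omega)$ with $0\le w\le1$. The gradients of the cut-offs contribute $O(\delta^{-2}\lambda^2h)$ in squared $L^2$ norm. So, as $h\to0$, $w\to0$ in $L^2(E)$ and $a(w)\le\lambda b/(1-\delta)^2+o(1)$. For small $h$, the function $v=\vartheta(1-w)\in W$ therefore satisfies
\[
\int_\omega v\ge(1-2\delta)b,\qquad\int_\omega v^2\le b,\qquad a(v)\le(1+C\delta)\lambda b.
\]
We conclude from $c(\omega,k)\ge(\int_\omega v)^2/(a(v)+k\int_\omega v^2)$.
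\end{proof}

\subsection{Every measure is attained}
It suffices to obtain $\mm$ as a weak limit of measures $\mm_{\omega,k}$ with $c(\omega,k)\to0$. By density and a diagonal argument, we may assume that $\mm=\sum_{i=1}^Np_i\delta_{(y_i,\theta^i)}$, with $p_i>0$, distinct interior points $y_i$ and $0<\theta^i<1$.

Apply Lemma \ref{pole} at $y_i$ with the parameters $bp_i/\theta^i$ and $k(1-\theta^i)/\theta^i$, for small $b$ and large $k$. Put $c_*=b$ in case (N) and $c_*=b/k$ in case (D). We obtain patches $\omega^i\subset B(y_i,\delta)$ with
\[
c(\omega^i,\tau k)=(1+O(\delta))\,c_*\,p_i\,S_\tau(\theta^i)\qquad\text{for all }\tau>0.
\]
Let $\omega=\bigcup_i\omega^i$, and take a sequence of such choices with $\delta\to0$ and $c_*\to0$.

Fix $\tau>0$. Let $\sigma,\sigma'\in\mathcal D$ be carried by $\omega^i$ and $\omega^j$, with $i\ne j$. Use \eqref{id} with a fixed $g$ equal to $1$ near $y_i$ and to $0$ near $y_j$. Together with \eqref{cald} and Lemma \ref{trace}, applied to $\omega^i$ and $\omega^j$, this gives
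\[
|a(U_\sigma,U_{\sigma'})|\le o(1)\|\sigma\|_{\tau k}\|\sigma'\|_{\tau k}.
\]
Hence the norm $\|\cdot\|_{\tau k}$ on $\omega$ is the orthogonal sum of the norms on the $\omega^i$, up to a factor $1+o(1)$. The same is true of the dual norms. Proposition \ref{key} with $\psi(t)=t$, applied to each $\omega^i$, then yields
\[
|g|_{\tau k}^2/c_*\longrightarrow\int g^2S_\tau\dd\mm\qquad\text{for every Lipschitz }g.
\]
In particular $c(\omega,k)/c_*\to1$. By the same proposition applied to $\omega$, $\int g^2S_\tau\dd\mm_{\omega,k}\to\int g^2S_\tau\dd\mm$. The functions $g(y)^2S_\tau(\theta)$ span a dense subspace of $\mathcal C(K\times[0,1])$, since the $\tau$-derivatives of $(1-\theta+\theta\tau)^{-1}$ at $\tau=1$ give all powers of $\theta$. So $\mm_{\omega,k}\to\mm$.\qed

\section{Comparison between scalings: proof of Theorem \ref{gold}}\label{s6}

\noindent We prove the two inequalities, and then show that their constants are sharp.
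\smallskip

\noindent\textit{Step 1: The upper bound.} The minimizer for $\cg(E)$ takes values in $[0,1]$. Using it in the definition of $\cN$ gives $\cN\le\mathcal L$. The constant $1$ is sharp, because $\mathcal L\le k|\omega|$ and, by \eqref{two}, $\cN(\omega,k)\sim k|\omega|$ as $k\to0$.
\smallskip

\noindent\textit{Step 2: The lower bound.} We use the level sets of $\chi$, in the manner of Maz'ya's capacitary inequalities \cite{Ma}. Dividing $\gamma$ and $k$ by $\mathcal L$, we may assume $\mathcal L=1$. Let $\nu=k(1-\chi)\one_\omega\dd s$, so that $a(\chi,v)=\int v\dd\nu$ for $v\in V$. Set
\[
F(t)=\nu(\{\chi>t\}),\qquad m(t)=k\,|\omega\cap\{\chi<t\}|.
\]
Testing with $v=\int_0^\chi g$ gives $\int_\Omega g(\chi)\gamma|\nabla\chi|^2=\int_0^1gF$ for bounded Borel $g$. In particular,
\begin{equation}\label{lev}
\cN(\omega,k)=\int_0^1\big(F(t)+2(1-t)m(t)\big)\dd t.
\end{equation}
For $\delta>0$, let $r(t)=\int_0^t(F+\delta)^{-1}$. The function $\min(r(\chi)/r(t),1)\in V$ equals $1$ on $\{\chi\ge t\}$, and its energy is $r(t)^{-2}\int_0^t(r')^2F\le1/r(t)$. The definition of $\mathcal L$ thus gives $m(t)\ge(1-1/r(t))_+$.

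Let $\varsigma=(\sqrt5-1)/2$, so that $\varsigma^2=1-\varsigma=(3-\sqrt5)/2$. Define $q(x)=(2+\varsigma-x)^{-1}$ on $[0,1]$ and $q(x)=\varsigma/x$ on $[1,\infty)$. The function $p(x)=q(x)+(1-1/x)_+$ is continuous and satisfies $p'=q^2$ and $p(0)=\varsigma^2$. Hence
\[
-\frac{\mathrm d}{\mathrm dt}\big[(1-t)^2p(r)\big]\le2(1-t)q(r)-(1-t)^2q(r)^2r'+2(1-t)m\le\frac1{r'}+2(1-t)m.
\]
Integrating over $[0,1]$ and using \eqref{lev}, we get $\varsigma^2\le\cN(\omega,k)+\delta$. Let $\delta\to0$.
\smallskip

\noindent\textit{Step 3: Sharpness of the lower bound.} Let $d=2$, let $y_0$ be interior to $K_N$, and put $\gamma_0=\gamma(y_0)$. Fix a small $r_0>0$ and numbers $1=x_1<\dots<x_n<x_{n+1}=\infty$. For large $N$, set
\[
m_i=1/x_i-1/x_{i+1},\qquad r_i=r_0e^{-\pi\gamma_0Nx_i}.
\]
For $k$ large enough, we can choose patches $\omega^i\subset\{r_i/2<|y-y_0|<r_i\}$ with $k|\omega^i|=m_i/N$. We take each to consist of many equal, equally spaced arcs, so that the nonnegative function $\log(2r_i/|y-y'|)$ has mean at most $C$ over $\omega^i\times\omega^i$. Let $\omega=\bigcup_i\omega^i$.

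Fix $\delta>0$ and let $E\subset\omega$. If $|E\cap\omega^i|\ge\delta|\omega^i|$, then by \eqref{green} the uniform probability density $\sigma$ on $E\cap\omega^i$ satisfies $a(U_\sigma)\le(1+o(1))Nx_i+C\delta^{-2}$ as $N\to\infty$. Also $\cg(E)\ge1/a(U_\sigma)$, by the Cauchy--Schwarz inequality. Taking the first such $i$, we obtain
\[
N\big(\cg(E)+k|\omega\setminus E|\big)\ge\frac{1-o(1)}{x_i}+(1-\delta)\Big(1-\frac1{x_i}\Big).
\]
If there is no such $i$, the left-hand side is at least $1-\delta$. Thus $\liminf N\mathcal L\ge1$.

Now let $w(x)=1-\varsigma^2x$ on $[0,1]$ and $w(x)=\varsigma x^{-\varsigma}$ on $[1,\infty)$. In polar coordinates, the test function $1-w\big(\log_+(r_0/|y-y_0|)/(\pi\gamma_0N)\big)$ gives
\[
\limsup N\cN(\omega,k)\le\int_0^\infty(w')^2\dd x+\sum_im_iw(x_i)^2.
\]
As the subdivision is refined, the right-hand side tends to $\int_0^\infty(w')^2+\int_1^\infty w^2/x^2=\varsigma^2$.\qed

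\section{Shrinking patches: proofs of the explicit expansions}\label{s7}

\noindent We prove Theorems \ref{expl} and \ref{dir}(iii), and then Corollary \ref{thr}. It is enough to consider $0<k<\infty$, since the endpoint values follow by passing to the limit. Write $c=c(\omega_\e,k)$.
\smallskip

\noindent\textit{Step 1: We reduce the problem to the capacity.} Let $g,h$ be smooth near $K$, and let $\tilde g=g-g(x_0)$. Since $R1\ge0$, we have $|\la R1,\tilde g\ra|\le C\e c$. Moreover, $|\tilde g|_k^2\le C\e c$. In case (D) this follows from \eqref{L1} by duality. In case (N), extend $\tilde g|_{\omega_\e}$ to a function $p$ supported in $B(x_0,C\e)$ with $|p|\le C\e$ and $|\nabla p|\le C$, and use \eqref{test} with $\|\chi\nabla p\|_{L^2}^2\le\|\chi\|_{L^4}^2\|\nabla p\|_{L^4}^2\le C\e c$. The same bounds hold for $h$. By bilinearity,
\[
\la Rg,h\ra=c\,\big(g(x_0)h(x_0)+O(\e)\big).
\]
In view of \eqref{exact}, it remains to compute $c$.
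\smallskip

\noindent\textit{Step 2: Case (N).} Parametrize $\omega_\e$ by $y\in\omega_*$. Distances are multiplied by $\e(1+O(\e))$, and the surface element by $\e^{d-1}(1+O(\e))$. By \eqref{green}, the kernel $G$ becomes
\[
\frac{1+O(\e)}{\gamma_0}\Big(\frac{|\log\e|}\pi+\gamma_0H(x_0)+\Phi(y-y')\Big)\ \ (d=2),\qquad\frac{1+O(\e|\log\e|)}{\gamma_0\,\e}\,\Phi(y-y')\ \ (d=3).
\]
These kernels are positive for small $\e$, and the densities in \eqref{cap} are nonnegative. So the relative errors pass to the minimum in \eqref{cap}, uniformly in $k$ and $\omega_*$. This proves Theorem \ref{expl}.
\smallskip

\noindent\textit{Step 3: Case (D).} Extend $\sigma\in\mathcal D$ by zero. The trace of $U_\sigma$ is $\sigma+\sigma'$, where $\sigma'$ is the trace of an element of $V$. The kernel of $\Lambda$ is smooth off the diagonal, so \eqref{far} gives
\[
a(U_\sigma)=\int_{\partial\Omega}\sigma\,\Lambda(\sigma+\sigma')\dd s=\int_{\partial\Omega}\sigma\,\Lambda\sigma\dd s+O(\|\sigma\|_{L^2}^2).
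\]
Use the unscaled coordinates $y$ of the tangent space. There $\Lambda$, multiplied by the surface element, is locally $\gamma_0(-\Delta)^{1/2}+\sum_ly_lP_l+P_0$, with $P_l$ of order $1$ and $P_0$ of order $0$. Put $\mathcal N(\sigma)=\|(-\Delta)^{1/4}\sigma\|_{L^2}$. Since $\sigma$ is supported in a ball of radius $\e$, scaling gives $\|\sigma\|_{L^2}^2\le C\e\mathcal N(\sigma)^2$ and $\mathcal N(y_l\sigma)\le C\e\mathcal N(\sigma)$. Hence $a(U_\sigma)=(1+O(\e))\gamma_0\mathcal N(\sigma)^2$. Rescaling $c=\max_\sigma\{2\la1,\sigma\ra-\|\sigma\|_k^2\}$ yields $c=(1+O(\e))\gamma_0^{-1}\e^dP(\kappa)$. This proves Theorem \ref{dir}(iii).
\smallskip

\noindent\textit{Step 4: The threshold.} Let constants now depend also on a lower bound for $|\omega_*|$. As in \eqref{two},
\[
I(\infty)\le I(\kappa)-\frac1{\kappa|\omega_*|}\le C.
\]
If $d=2$, then $I(\infty)\ge-\frac1\pi\log2$, and Theorem \ref{expl} gives, uniformly in $k$,
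\[
\frac{\cN(\omega_\e,k)}{\cg(\omega_\e)}=(1+o(1))\Big(1+\frac{\pi\gamma_0}{|\omega_*|\,k\e|\log\e|}\Big)^{-1}.
\]
If $d=3$, then $I(\infty)\ge1/(4\pi)$, and the ratio equals $(1+o(1))I(\infty)/I(\kappa)\asymp\min(1,\kappa)$. For fixed $\omega_*$, $I(\kappa)\to I(\infty)$ as $\kappa\to\infty$ by exchanging two infima, whereas $I(\kappa)-I(\infty)\ge1/(\kappa|\omega_*|)$. This proves Corollary \ref{thr}.\qed

\section{Conclusion and perspectives}

\noindent To first order, a Robin patch of any shape responds like a nonnegative superposition of one-pole elements, with weights that do not depend on the admittance, and every such superposition occurs in the limit. Two questions about the remainders are left open. We do not know whether the factor $\ell(c)^3$ in Theorem \ref{main} can be removed when $d=3$, and we have not shown that the exponent $1+1/d$ in Theorem \ref{dir} is optimal. It would also be interesting to treat elasticity, where the maximum principle is not available.

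\begin{thebibliography}{99}
\bibitem{BDM} E. Bonnetier, C. Dapogny and R. Moskalenko, \emph{Asymptotic expansion of the voltage potential under small Robin perturbations of its boundary conditions}, arXiv:2609.05283 (2026).
\bibitem{BDV} E. Bonnetier, C. Dapogny and M. S. Vogelius, \emph{Small perturbations in the type of boundary conditions for an elliptic operator}, J. Math. Pures Appl. 167 (2022); arXiv:2106.07407.
\bibitem{CV} Y. Capdeboscq and M. S. Vogelius, \emph{A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction}, ESAIM: M2AN 37 (2003).
\bibitem{CMPS} M. Caspers, S. Montgomery-Smith, D. Potapov and F. Sukochev, \emph{The best constants for operator Lipschitz functions on Schatten classes}, J. Funct. Anal. 267 (2014); arXiv:1209.3948.
\bibitem{CiM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
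\bibitem{CM} R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier 28 (1978).
\bibitem{GP} K. Golden and G. Papanicolaou, \emph{Bounds for effective parameters of heterogeneous media by analytic continuation}, Comm. Math. Phys. 90 (1983).
\bibitem{GM} D. S. Grebenkov and R. Maurette, \emph{Reactive capacitance of flat patches of arbitrary shape}, arXiv:2510.25288 (2025).
\bibitem{GW2} D. S. Grebenkov and M. J. Ward, \emph{Competition of small targets in planar domains: from Dirichlet to Robin and Steklov boundary condition}, arXiv:2509.26367 (2025).
\bibitem{GW3} D. S. Grebenkov and M. J. Ward, \emph{The asymptotic analysis of some PDE and Steklov eigenvalue problems with partially reactive patches in 3-D}, arXiv:2509.17394 (2025).
\bibitem{GDBV} T. Gu\'erin, M. Dolgushev, O. B\'enichou and R. Voituriez, \emph{Imperfect narrow escape problem}, arXiv:2305.06135 (2023).
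\bibitem{LBGHW} A. E. Lindsay, A. J. Bernoff, D. S. Grebenkov, J. G. Hoskins and M. J. Ward, \emph{Asymptotic analysis of the narrow escape and Berg--Purcell problems on general three-dimensional domains with reactive boundary patches}, arXiv:2608.08626 (2026).
\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{Mi} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.
\bibitem{NV} H.-M. Nguyen and M. S. Vogelius, \emph{A representation formula for the voltage perturbations caused by diametrically small conductivity inhomogeneities. Proof of uniform validity}, Ann. Inst. H. Poincar\'e C 26 (2009).
\bibitem{PS} D. Potapov and F. Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. 207 (2011).
\bibitem{RS} S. M. Roy and V. Singh, \emph{Maximally realistic causal quantum mechanics}, Phys. Lett. A 255 (1999).
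\bibitem{T1} M. E. Taylor, \emph{Partial Differential Equations II}, 2nd ed., Springer, 2011.
\bibitem{T2} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.
\bibitem{Vi} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.
\end{thebibliography}
\end{document}
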